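# Plain polar codes achieve the secrecy capacity with semantic security and optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hof and Shamai showed that one block of a polar code achieves the secrecy capacity of a degraded symmetric wiretap channel under weak secrecy. We keep their encoder and decoder and change only the index sets. The error probability and the unnormalized worst-case leakage then both become $2^{-n^{1/2-o(1)}}$, and both exponents are optimal for these codes. No degradedness, chaining, hashing or shared seed is needed, and the sets are computable in $O(n\log n)$ operations. We also show that, under a strict less-noisy condition, the bit-channels that are both unreliable and insecure make a vanishing total contribution. This gives semantic security with a polynomial gap to the secrecy capacity.

## 1. Introduction

Bob's channel $W$ and Eve's channel $V$ are binary-input memoryless symmetric (BMS) channels with finite output alphabets. Their outputs are $Y_W,Y_V$ and their capacities are $I(W),I(V)$. Logarithms are binary.

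Let $n=2^m$ and $F=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. A **plain polar code** is a partition of $\{0,1\}^m$ into sets $\mathcal A,\mathcal N,\mathcal B$. Alice puts the message in $u_{\mathcal A}$, uniform private bits in $u_{\mathcal N}$, and zeros in $u_{\mathcal B}$. She sends $x=uF^{\otimes m}$. Bob runs the standard successive cancellation (SC) decoder. This is the scheme of [1], up to a permutation of the coordinates.

Let $P_e$ be the maximum over $u$ of the probability that Bob fails to recover all of $u$. Define
$$\mathrm{Leak}=\max I(u_{\mathcal A};Y_V^n),$$
where the maximum is over all message distributions. **Semantic security** means $\mathrm{Leak}\to0$. Strong secrecy requires this only for uniform messages, and weak secrecy requires only leakage $o(n)$.

### Previous results

* **Weak secrecy.** For degraded pairs, Hof and Shamai [1] and, independently, Mahdavifar and Vardy [2] achieve the secrecy capacity $I(W)-I(V)$ with weak secrecy and $P_e\le2^{-n^\beta}$ for every $\beta<1/2$. Non-degraded pairs are treated in [1] only under a conjecture.
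* **Strong secrecy without reliability.** A variant in [2] is strongly secure but has no reliability guarantee when $W$ is noisy. The obstacle is a small set of indices that are neither reliable nor secure. The same obstacle appears in the 2026 work of Luzzi and Bioglio [3].
* **Scaling.** Mahdavifar and Abbasi [4] obtain a gap $O(n^{-1/\mu})$ to the secrecy capacity, where $\mu$ bounds the polar scaling exponent, but with leakage $O(n^{1-1/\mu})$. They state as open whether plain polar codes achieve the secrecy capacity with strong secrecy, a question also raised in [1].
* **Modified schemes.** Chaining several blocks, initialized by a secret seed or an auxiliary code, gives strong secrecy for degraded channels [5] and for general channels [6, 7]. Adding an extractor to a channel code gives semantic security [8].
* **Two polar layers.** Sutter, Renes and Renner [9] obtain strong secrecy from an inner transform of length $L$ and an outer transform of length $n/L$. For symmetric channels this can be reinterpreted as a choice of index sets, so it is the closest precedent. Reliability comes from polarization at length $L$, and secrecy from polarization at length $n/L$. That argument therefore yields error $2^{-n^{\beta_1}}$ and leakage $2^{-n^{\beta_2}}$ with $\beta_1+\beta_2<1/2$. They leave efficient construction open.

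### New results

Write $Z(\cdot)$ for the Bhattacharyya parameter and $W^s,V^s$ for the bit-channels with index $s$.

**Theorem 1.** *Let $W,V$ be any BMS channels and let $0<R<I(W)-I(V)$. For all large $n=2^m$ there is a plain polar code with*
$$|\mathcal A|\ge Rn,\qquad |\mathcal A\cup\mathcal N|=(I(W)-o(1))n,$$
$$P_e\le2^{-n^{1/2-o(1)}},\qquad \mathrm{Leak}\le2^{-n^{1/2-o(1)}}.$$
*Its index sets can be computed in $O(n\log n)$ arithmetic operations.*

*Conversely, suppose $Z(W)>0$ and $I(V)>0$. Then every plain polar code with $|\mathcal A|\ge Rn$ has leakage, and message error probability under any decoder, at least $2^{-n^{1/2+o(1)}}$.*

Bob also recovers $u_{\mathcal N}$, so these bits may carry an independent uniform non-secret message. The rate-equivocation corollary of [1] is therefore retained.

**Corollary 2.** *On every discrete memoryless wiretap channel, every rate below the secrecy capacity is achieved by one plain polar block with suitable frozen values, followed by a fixed symbol-by-symbol random map. For uniform messages, the average SC error probability and the leakage are both at most $2^{-n^{1/2-o(1)}}$.*

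The next theorem addresses the obstacle of [2, 3] directly. Call $W$ **strictly less noisy** than $V$ if, for some $\rho<1$,
$$I(T;Y_V)\le\rho\,I(T;Y_W)\quad\text{for every Markov chain }T\to X\to(Y_W,Y_V).$$
Section 4.5 shows that this holds for every degraded pair with $I(V)<I(W)$, unless both channels reveal their input noiselessly with the same positive probability.

**Theorem 3.** *If $W$ is strictly less noisy than $V$, there is $c>0$ such that*
$$\sum_{s\in\{0,1\}^m}\sqrt{Z(W^s)\,I(V^s)}=O(n^{-c}).\tag{1}$$
*Put $s$ in $\mathcal A$ if both $Z(W^s)$ and $I(V^s)$ are at most $n^{-2}$. Put each remaining $s$ in $\mathcal N$ if $Z(W^s)\le I(V^s)$, and in $\mathcal B$ otherwise. Then, for every $\mu>4.714$,*
$$P_e+\mathrm{Leak}=O(n^{-c}),\qquad |\mathcal A|/n\ge I(W)-I(V)-O(n^{-1/\mu}).$$

The sum in (1) is not normalized by $n$. In particular, every bit-channel has a sharp threshold. Ordentlich and Roth [10] proved sharp thresholds for erasure channels. The alignment result for less noisy pairs recorded in [11] allows $o(n)$ exceptional indices. Compared with [4], Theorem 3 replaces polynomially growing leakage by polynomially vanishing leakage.

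All results are asymptotic. The optimality claim is within the class of plain polar codes.

## 2. Preliminaries

Indices are ordered lexicographically, and $|s|$ denotes Hamming weight. For a BMS channel $Q$, let $Q^0$ and $Q^1$ be Arıkan's minus and plus transforms, and let $Q^s=(\cdots(Q^{s_1})\cdots)^{s_m}$.

Let $\theta\in(-1,1]$ be the posterior mean of $(-1)^X$ under a uniform prior, evaluated at an output drawn with $X=0$. Given $|\theta|=v>0$, its sign is positive with probability $(1+v)/2$. We have
$$Z(Q)=\mathbb E\sqrt{1-\theta^2},\qquad M(Q):=\mathbb E\theta^2=\mathbb E\theta.$$
The transforms $Q^0$ and $Q^1$ combine independent copies by
$$\theta_1\theta_2\qquad\text{and}\qquad\frac{\theta_1+\theta_2}{1+\theta_1\theta_2},\tag{2}$$
respectively. Averaging over signs gives, with $0/0=0$,
$$1-M(Q^1)=\mathbb E\,\frac{(1-\theta_1^2)(1-\theta_2^2)}{1-\theta_1^2\theta_2^2}.\tag{3}$$
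Degradation increases $Z$ and decreases $M$. Writing $Z,M,I$ for the parameters of $Q$, we have the standard relations
$$\begin{gathered}
Z(Q^1)=Z^2,\qquad Z\le Z(Q^0)\le2Z-Z^2,\\
M(Q^0)=M^2,\qquad M\le M(Q^1)\le2M-M^2,\\
Z^2\le1-M\le Z,\qquad 1-Z\le I\le M.
\end{gathered}\tag{4}$$
By induction, for $t$ of length $k$,
$$Z(Q^t)\le(2^kZ(Q))^{2^{|t|}}.\tag{5}$$

We use the following published results.

* **(A)** The average of $I(Q^s)$ is $I(Q)$, and $P_e\le\sum_{s\notin\mathcal B}Z(W^s)$ [12].
* **(B)** For fixed $Q$ and $0<\beta<1/2$, the fraction of $s$ with $Z(Q^s)\le2^{-n^\beta}$ tends to $I(Q)$ [13].
* **(C)** For $\mu_0=4.714$, the fraction of $s$ with $Z(Q^s)\le1/n$ is at least $I(Q)-O(n^{-1/\mu_0})$ [14].

Every BMS channel is a mixture of binary symmetric channels. We may therefore assume that Eve sees $(x+e,\sigma)$, where the noise and state pairs $(e_y,\sigma_y)$ are i.i.d. and independent of $x$. Set $\tilde e=eF^{\otimes m}$, so that
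$$\tilde e_s=\sum_y y^s e_y,\qquad y^s=\prod_{i:s_i=1}y_i.$$
Since $F^2$ is the identity, Eve equivalently sees $(u+\tilde e,\sigma)$. Hence
$$I(V^s)=1-H(\tilde e_s\mid\tilde e_{<s},\sigma).\tag{6}$$
Her coordinates in $\mathcal N$ are uniform and independent of the message and the rest of her view. Consequently
$$\mathrm{Leak}\le|\mathcal A|-H(\tilde e_{\mathcal A}\mid\tilde e_{\mathcal B},\sigma)\le\sum_{s\notin\mathcal N}I(V^s).\tag{7}$$
For the second inequality, bound the middle expression by $|\mathcal A\cup\mathcal B|-H(\tilde e_{\mathcal A\cup\mathcal B}\mid\sigma)$ and use the chain rule. The resulting bound is that of [2].

**Lemma 4.** *Fix $\eta>0$. For all large $k$ and every BMS channel $Q$, at least $(1-I(Q)-\eta)2^k$ strings $j\in\{0,1\}^k$ satisfy $I(Q^j)\le2^{-2^{k/3}}$. Such a set can be found in $O(2^k)$ operations from the numbers $M(Q^t)$ with $t$ of bounded length.*

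*Proof.* Let $M_g=M(Q^t)$ for uniform $t\in\{0,1\}^g$. By (4),
$$\mathbb E(1-M_{g+1})^2\ge\mathbb E\big[(1-M_g)^2(1+M_g^2)\big].$$
For any positive integer $G$, some $g<G$ therefore has $\mathbb E[M_g^2(1-M_g)^2]\le1/G$. Also by (4),
$$M-I\le\sqrt{1-M}-(1-M)\le\sqrt{M(1-M)}.$$
Thus $\mathbb EM_g\le I(Q)+G^{-1/4}$.

Round each $M(Q^t)$ up to a multiple $q$ of $1/G$. Along a continuation $t'$, apply $q\mapsto q^2$ for a zero and $q\mapsto2q-q^2$ for a one. By (4), the result bounds $I(Q^{tt'})$. This is the Bhattacharyya recursion of an erasure channel with the two digits exchanged. By (B) with $\beta=0.4$, a fraction $1-q-o(1)$ of the continuations end below $2^{-2^{k/3}}$. Only finitely many $q$ and $g$ occur, so the $o(1)$ is uniform in $Q$. Choose $G$ with $G^{-1/4}+G^{-1}<\eta$. ∎

## 3. Proof of Theorem 1

The first two steps follow the two-layer idea of [9], at polylogarithmic length. We add a device that makes every parity either known to Eve or noticeably unpredictable. The third step amplifies reliability and secrecy together. It freezes some indices that Eve sees well, and the main task is to show that this does no harm.

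Fix $\eta\in(0,1/2)$ with $R<I(W)-I(V)-3\eta$. Put
$$m_1=\lceil\tfrac12\log m\rceil,\qquad m_2=\lceil4\log m\rceil,\qquad m_3=m-m_1-m_2,$$
$$L_1=2^{m_1},\qquad L_2=2^{m_2},\qquad L=L_1L_2,\qquad N=2^{m_3}.$$
Thus $L=\Theta(m^{9/2})$. Write indices as $s=ijk$, with parts of lengths $m_1,m_2,m_3$, and factor $F^{\otimes m}$ accordingly. Throughout, $m$ is sufficiently large.

### 3.1 Construction

**Step 1.** Let $\mathcal G=\{i:Z(W^i)\le2^{-L_1^{1/3}}\}$. By (B), $|\mathcal G|/L_1\to I(W)$.

Apply $F^{\otimes m_1}$ to a block of $L_1$ of Eve's noise bits. Let $\xi$ be the part of the result indexed by $\mathcal G$. Let $\omega$ consist of the other coordinates and the states of the block. Then
$$H(\xi\mid\omega)\ge L_1(1-I(V))-(L_1-|\mathcal G|)=|\mathcal G|-L_1I(V).$$

For $\phi\in\mathbb F_2^{\mathcal G}$, put $b_\phi=\mathbb E[(-1)^{\langle\phi,\xi\rangle}\mid\omega]$. Start with the subspace $\Gamma=\{0\}$. While some $\phi\notin\Gamma$ has $\mathbb Eb_\phi^2>1-\eta^2$, append $\langle\phi,\xi\rangle$ to $\omega$, replace $\Gamma$ by its span with $\phi$, and recompute the biases.

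Each addition costs at most $\mathbb E\sqrt{1-b_\phi^2}\le\eta$ bits of conditional entropy, and there are at most $L_1$ additions. At termination, $\omega$ determines all parities in $\Gamma$, and
$$H(\xi\mid\omega)\ge|\mathcal G|-L_1I(V)-\eta L_1,\qquad \mathbb Eb_\phi^2\le1-\eta^2\quad(\phi\notin\Gamma).\tag{8}$$

**Step 2.** Take $L_2$ independent copies of $(\xi,\omega)$ and apply $F^{\otimes m_2}$ across the copies of each $\xi_i$. Call the result $\zeta=(\zeta_{ij})$, and let $\Omega$ collect the copies of $\omega$.

Let $Q_i$ be the BMS channel with additive noise $\xi_i$ and state $(\xi_{<i},\omega)$. By (6),
$$I(Q_i^j)=1-H(\zeta_{ij}\mid\zeta_{<ij},\Omega).$$
Also $\sum_{i\in\mathcal G}(1-I(Q_i))=H(\xi\mid\omega)$. Lemma 4 and (8) give a set $\mathcal A_0\subseteq\mathcal G\times\{0,1\}^{m_2}$ on which $I(Q_i^j)\le2^{-L_2^{1/3}}$, of size
$$\kappa:=|\mathcal A_0|\ge L\,(I(W)-I(V)-2\eta-o(1)).$$

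Put $a=\zeta_{\mathcal A_0}$. The chain rule gives $\kappa-H(a\mid\Omega)\le L2^{-L_2^{1/3}}$. Let $\varepsilon_\Omega$ be the total variation distance between the conditional law of $a$ and the uniform law. Since $L_2^{1/3}\ge m^{4/3}$, Pinsker's inequality gives
$$\varepsilon:=\mathbb E\varepsilon_\Omega\le n^{-2}.\tag{9}$$

**Step 3.** Let $m'=\lfloor m^{1/7}\rfloor$, and write $k=k'k''$ with $k'$ of length $m'$. Define
$$\mathcal F=\{k:\ |k'|<m'/3\ \text{ or }\ |k''|<m/2-m^{2/3}\},$$
$$\mathcal D=\{k:\ |k|\le m_3/2+\lambda\sqrt{m_3}\}.$$
By the central limit theorem, we can fix the constant $\lambda$ so that $|\mathcal D|/N\to1-\eta$. Hoeffding's inequality gives
$$r_0:=|\mathcal F|/N\le e^{-m'/18}+e^{-m^{1/3}},\qquad r_1:=1-|\mathcal F\cup\mathcal D|/N\to\eta.\tag{10}$$

The code is
$$\mathcal A=\mathcal A_0\times(\mathcal D\setminus\mathcal F),\qquad \mathcal B=\{ijk:\ i\notin\mathcal G\text{ or }k\in\mathcal F\},$$
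with all remaining indices in $\mathcal N$. Both rate claims follow from (10) and the sizes of $\mathcal G$ and $\mathcal A_0$.

Step 1 and the numbers required by Lemma 4 can be computed by enumeration in $2^{O(L_1)}=n^{o(1)}$ operations. Each index can then be classified in $O(m)$ operations.

### 3.2 Reliability

Let $ijk\notin\mathcal B$. Since $m_2+m'=o(L_1^{1/3})$, we have $2^{m_2+m'}Z(W^i)\le1/2$. Applying (5) twice gives
$$Z(W^{ijk'})\le2^{-2^{m'/3}}\le2^{-2m},\qquad Z(W^{ijk})\le(2^{-m})^{2^{m/2-m^{2/3}}}.$$
The bound on $P_e$ follows from (A).

### 3.3 Two auxiliary codes

Let $C_0\subseteq C_1\subseteq\mathbb F_2^N$ be spanned by the functions $y\mapsto y^k$ on $\mathbb F_2^{m_3}$, for $k\in\mathcal F$ and $k\in\mathcal F\cup\mathcal D$ respectively. Their rates are $r_0$ and $1-r_1$.

Both index sets are closed under changing ones to zeros, so both codes are invariant under translations of $y$. Every translate of an information set is therefore an information set. A uniformly random translate contains a given point with probability equal to the rate.

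We regard an element of $C_i^{\,h}$ as an array with $h$ rows in $C_i$. Its *support* is its set of nonzero columns, and its *weight* is the size of that set. Part (b) below is a variant of the weight bound for transitive codes in [15].

**Lemma 5.**

*(a) Every word of $C_1\setminus C_0$ has weight at least $d:=2^{m_3/2-\lambda\sqrt{m_3}}=n^{1/2-o(1)}$.*

*(b) For $h\le L$, the number of arrays in $C_0^{\,h}$ of weight at most $w$ is at most $2(N2^L)^{2r_0w}$. This is $2e^{o(1)w}$, uniformly in $w$.*

*Proof.* (a) The word's polynomial contains a monomial indexed outside $\mathcal F$. Among its monomials divisible by that one, choose a maximal one, $y^k$. Then $k\notin\mathcal F$, so $k\in\mathcal D$. Every assignment of the variables outside $k$ leaves the coefficient of $y^k$ equal to one. The word is therefore nonzero on each of $2^{m_3-|k|}\ge d$ disjoint subcubes.

(b) By Markov's inequality, a random translate of an information set meets the support of a given such array in at most $2r_0w$ points with probability at least $1/2$. Some translate does so for at least half of the arrays. These arrays are determined by their restrictions to that translate, and there are at most $(N2^L)^{2r_0w}$ such restrictions. Finally, $r_0(m+L)\to0$ by (10). ∎

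### 3.4 Secrecy

**Reduction.** Every parity of $\zeta$ is uniquely a sum of parities of the $L_2$ copies of $\xi$. Let $\Gamma^*$ be the space of parities whose summands all lie in $\Gamma$. These are determined by $\Omega$. By independence and (8), every other parity has mean squared conditional bias at most $1-\eta^2$.

By (9), no nonzero parity of $a$ lies in $\Gamma^*$. Extend the coordinates of $a$, together with a basis of $\Gamma^*$, to a basis of all parities. Let $b\in\mathbb F_2^{\kappa'}$ list the values of the added basis elements, so $\kappa'\le L$. Then $\zeta$ is a linear function of $(a,b)$ plus a function of $\Omega$.

Let $P_\Omega$ be the conditional law of $(a,b)$. For a measure $P$, write
$$\widehat P(\alpha,\gamma)=\sum_{a,b}P(a,b)(-1)^{\langle\alpha,a\rangle+\langle\gamma,b\rangle}.$$
We have
$$\mathbb E\widehat P_\Omega(\alpha,\gamma)^2\le1-\eta^2\qquad(\gamma\ne0).\tag{11}$$

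The full block contains $N$ independent copies $(a_y,b_y,\Omega_y)$. Define
$$\Xi_1=\Big(\sum_yy^ka_y\Big)_{k\in\mathcal D\setminus\mathcal F},\qquad \Xi_0=\Big(\sum_yy^k(a_y,b_y)\Big)_{k\in\mathcal F}.$$
Then $\tilde e_{\mathcal A}=\Xi_1$, and $(\tilde e_{\mathcal B},\sigma)$ is a function of $\Xi_0$ and $(\Omega_y)_y$. By (7),
$$\mathrm{Leak}\le|\mathcal A|-H(\Xi_1\mid\Xi_0,(\Omega_y)_y).\tag{12}$$

For a nonnegative measure $\nu$ on the arrays $(a_y,b_y)_y$, let
$$\Delta(\nu)=\|\nu_{\Xi_1,\Xi_0}-\mathrm{Unif}\otimes\nu_{\Xi_0}\|_1,$$
where subscripts denote image measures. The function $\Delta$ is subadditive, and $\Delta(\nu)\le2\|\nu\|_1$. Cauchy–Schwarz and Parseval give
$$\Delta(\nu)^2\le\sum_{\boldsymbol\gamma\in C_0^{\kappa'}}\ \sum_{\boldsymbol\alpha\in C_1^\kappa\setminus C_0^\kappa}\widehat\nu(\boldsymbol\alpha,\boldsymbol\gamma)^2.\tag{13}$$
Indeed, these pairs index exactly the characters of $(\Xi_1,\Xi_0)$ that are nontrivial on $\Xi_1$. We will bound $\mathbb E\Delta(\bigotimes_yP_{\Omega_y})$.

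**Smoothing.** Split $P_\Omega=P'_\Omega+P''_\Omega$, where
$$P'_\Omega(a,b)=P_\Omega(a,b)\min\{1,\,2^{-\kappa}/P_\Omega(a)\}.$$
The mass of $P''_\Omega$ is $\varepsilon_\Omega$. Put $\psi(\alpha,\gamma)=\mathbb E\widehat{P'_\Omega}(\alpha,\gamma)^2$. We claim that
$$\sum_\alpha\psi(\alpha,\gamma)\le1,\qquad \sum_{\alpha\ne0}\psi(\alpha,0)\le\varepsilon,\qquad \psi(\alpha,\gamma)\le e^{-\eta^2/2}\ \ (\gamma\ne0).\tag{14}$$
For the first inequality, Parseval in $a$ gives
$$\sum_\alpha\widehat{P'_\Omega}(\alpha,\gamma)^2\le2^\kappa\sum_aP'_\Omega(a)^2\le1-\varepsilon_\Omega.$$
For the second, subtract $\widehat{P'_\Omega}(0,0)^2=(1-\varepsilon_\Omega)^2$. For the third, removing $P''_\Omega$ changes a squared Fourier coefficient by at most $2\varepsilon_\Omega$. So (11) gives $\psi\le1-\eta^2+2\varepsilon\le e^{-\eta^2/2}$.

Expand $\bigotimes_yP_{\Omega_y}=\sum_S\nu_S$, where $\nu_S$ uses $P''$ at the positions in $S$ and $P'$ elsewhere. Then $\mathbb E\|\nu_S\|_1=\varepsilon^{|S|}$. Let $\ell=\lfloor d/L^2\rfloor$. The terms with $|S|>\ell$ contribute at most
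$$2\sum_{j>\ell}(N\varepsilon)^j\le n^{-\ell}\tag{15}$$
to $\mathbb E\Delta$.

**The remaining terms.** Fix $S$ with $|S|\le\ell$. Set $\psi_y=\psi$ for $y\notin S$ and $\psi_y\equiv2^{-\kappa}$ for $y\in S$. Every $\psi_y$ satisfies the first and third inequalities of (14). The Fourier coefficients of $P''$ have modulus at most one. Hence (13) and independence give
$$\mathbb E\Delta(\nu_S)^2\le2^{L\ell}\sum_{\boldsymbol\gamma\in C_0^{\kappa'}}\Sigma(\boldsymbol\gamma),\qquad \Sigma(\boldsymbol\gamma)=\sum_{\boldsymbol\alpha\in C_1^\kappa\setminus C_0^\kappa}\prod_y\psi_y(\alpha_y,\gamma_y).$$
Let $w$ be the weight of $\boldsymbol\gamma$. We bound $\Sigma$ in two ways.

*Suppose $w\le d/3$.* By Lemma 5(a), each $\boldsymbol\alpha$ in the sum has at least $d/3$ nonzero columns outside $S\cup\operatorname{supp}\boldsymbol\gamma$. Take a union bound over sets of $\lceil d/3\rceil$ such columns. The first two inequalities of (14) give
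$$\Sigma(\boldsymbol\gamma)\le(N\varepsilon)^{\lceil d/3\rceil}\le n^{-d/3}.$$

*Suppose $w>d/3$.* By averaging over translates, some information set $J$ of $C_1$ misses at least $r_1w$ points of $\operatorname{supp}\boldsymbol\gamma$. For every $\boldsymbol\alpha$, the factors outside $J$ have product at most $e^{-\eta^2r_1w/2}$. Moreover, $\boldsymbol\alpha$ is determined by its restriction to $J$, and the factors in $J$ sum to at most one over all restrictions. Thus
$$\Sigma(\boldsymbol\gamma)\le e^{-\eta^2r_1w/2}.$$

Lemma 5(b) and $r_1\to\eta$ now give
$$\sum_{\boldsymbol\gamma}\Sigma(\boldsymbol\gamma)\le2e^{o(d)}n^{-d/3}+\sum_{w>d/3}2e^{-(\eta^3/2-o(1))w}\le e^{-\eta^3d/7}.$$
Sum over $S$ and add (15). Since $\ell(m+L)=o(d)$,
$$\mathbb E\Delta\Big(\bigotimes_yP_{\Omega_y}\Big)\le(N+1)^\ell\,2^{L\ell/2}e^{-\eta^3d/14}+n^{-\ell}\le2^{-\ell}.$$

A distribution on at most $n$ bits at distance $\delta$ from uniform has entropy deficiency at most $n\delta+h_2(\delta)$, by maximal coupling and Fano's inequality. Here $h_2$ is the binary entropy. This bound is concave in $\delta$, so (12) gives
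$$\mathrm{Leak}\le n2^{-\ell}+h_2(2^{-\ell}).$$
As $\ell=n^{1/2-o(1)}$, this is the required bound.

### 3.5 The converse

By Chebyshev's inequality, $\mathcal A$ contains an index $s$ with $\big||s|-m/2\big|\le\sqrt{m/R}$. Take a uniform message.

Row $s$ of $F^{\otimes m}$ has weight $w=2^{|s|}=n^{1/2+o(1)}$. Even if Bob is told all other bits of $u$, he errs on $u_s$ with probability at least $Z(W)^{2w}/4$.

Also, $u_s=\sum_yy^sx_y$ is a parity of $w'=2^{m-|s|}=n^{1/2+o(1)}$ transmitted bits. Since $I(V)>0$, Eve's hard decisions have independent errors with a fixed bias $b_0>0$. Taking their parity shows her $u_s$ through a binary symmetric channel of bias $b_0^{w'}$. Hence $\mathrm{Leak}\ge b_0^{2w'}/2$. This completes the proof of Theorem 1. ∎

### 3.6 Proof of Corollary 2

The secrecy capacity is the maximum of $I(T;Y_W)-I(T;Y_V)$ over Markov chains $T\to X\to(Y_W,Y_V)$ [16]. Approximating the optimal law by dyadic rationals, we may take $T$ uniform on $\mathbb F_2^q$, for a constant $q=2^g$, with arbitrarily small loss.

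Group into one symbol $T$ the code bits whose positions differ only in their first $g$ digits. Pass each symbol through the map $T\to X$. For the analysis, make all of $u$ uniform and reveal $u_{\mathcal B}$.

For $t\in\{0,1\}^g$, let $W_{(t)}$ be the channel from bit $t$ of $TF^{\otimes g}$ to $Y_W$ and the earlier bits. The uniform-input mutual informations of these channels sum to $I(T;Y_W)$. Bob's bit-channel $ts'$ is $(W_{(t)})^{s'}$. Facts (A), (B) and (5) hold for asymmetric channels with uniform inputs, with the error averaged over $u$ [12, 13]. The reliability analysis therefore applies with $I(T;Y_W)/q$ in place of $I(W)$.

For Eve, apply the secrecy analysis with $e=x$ and with $\sigma$ equal to her output, so that $\tilde e=u$. That analysis uses only the independence and common law of the Step 1 blocks, and their conditional entropy. Here that entropy is $L_1(1-I(T;Y_V)/q)$. The analysis therefore bounds
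$$|\mathcal A|-H(u_{\mathcal A}\mid u_{\mathcal B},\sigma)=I(u_{\mathcal A};\sigma\mid u_{\mathcal B}).$$
By Markov's inequality, some value of $u_{\mathcal B}$ has error and leakage both at most three times their averages. There are $n/q$ channel uses, which gives the claimed rate. ∎

## 4. Proof of Theorem 3

Assume $I(W)>0$, since otherwise the theorem is trivial, and take $\rho>0$. Let $W_t$ be $W$ followed by an erasure with probability $1-t$, and write $W_t^s=(W_t)^s$.

The hypothesis says that $W_\rho$ is less noisy than $V$. Replace Eve's outputs by outputs of $W_\rho$ one at a time, each time conditioning on $u_{<s}$ and the other outputs. This gives
$$I(V^s)\le I(W_\rho^s)\le M(W_\rho^s).\tag{16}$$

Call $s$ **separated** if $Z(W^s)+M(W_\rho^s)<1$. By (4), every extension of a separated string is separated. An invariant of this kind is used in [11] as a sufficient condition for alignment. We will show that every sufficiently long string is separated.

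### 4.1 Three inequalities

**Lemma 6.** *For $0<t\le1$ and every $s$, $Z(W^s)\le Z(W_t^s)^{1/t}$.*

*Proof.* By continuity, assume that all transition probabilities of $W$ are positive. Set $u_{<s}=0$ and make $u_{>s}$ uniform. Let $P_0,P_1$ be the output laws given $u_s=0,1$.

Let $\pi_S$ be the probability that $S$ is the set of unerased positions. Define
$$g_S(\mathbf y)=\sqrt{P_1(\mathbf y_S)/P_0(\mathbf y_S)},\qquad G=\prod_Sg_S^{\pi_S/t}.$$
Cauchy–Schwarz gives $Z(W^s)\le\sqrt{\mathbb E_{P_0}G\;\mathbb E_{P_1}G^{-1}}$.

Acting on the output by the channel symmetry associated with a codeword fixes $g_S$ if $u_s=0$ and inverts it if $u_s=1$. Both expectations therefore equal $\mathbb EG$ under the all-zero codeword, for which the outputs are independent.

Finner's inequality [17] states that $\mathbb E\prod_Sg_S^{w_S}\le\prod_S(\mathbb Eg_S)^{w_S}$ for nonnegative functions $g_S$ of the independent coordinates in $S$, provided $w_S\ge0$ and $\sum_{S\ni y}w_S\le1$ for each coordinate $y$. Here $w_S=\pi_S/t$ qualifies. Together with the arithmetic-geometric mean inequality, it gives
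$$\mathbb EG\le\prod_S(\mathbb Eg_S)^{\pi_S/t}\le\Big(\sum_S\pi_S\mathbb Eg_S\Big)^{1/t}=Z(W_t^s)^{1/t}.\qquad∎$$

**Lemma 7.** *If $z=Z(Q^1)>0$, then $1-M(Q^1)\ge z/(10\log(4/z))$.*

*Proof.* Put $v=\sqrt{1-\theta^2}$, so $\mathbb Ev=\sqrt z$. Let $K=\lceil\log(2/\sqrt z)\rceil\le\log(4/z)$. The intervals $(2^{-j-1},2^{-j}]$ for $0\le j<K$ together carry at least half of $\mathbb Ev$.

When $v_1,v_2$ lie in the same interval, the integrand in (3) is at least $v_1^2v_2^2/(v_1^2+v_2^2)\ge\frac25v_1v_2$. Cauchy–Schwarz over the intervals gives $1-M(Q^1)\ge\frac25(\sqrt z/2)^2/K$. ∎

The next proof uses the link between estimation error and Efron–Stein influences that Reeves and Pfister [18] used for Reed–Muller codes. The new point is a multiplicative gain at every minus step.

**Lemma 8.** *Write $M(t)=M(W_t^s)$. For $0<t<1$,*
$$tM'(t)\ge M(t)(1-M(t))\prod_{k:s_k=0}\Big(1+\tfrac18Z(W_t^{s_1\cdots s_{k-1}})^2\Big).$$

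*Proof.* Consider a binary tree whose $n$ leaves hold independent copies of the variable $\theta$ of $W_t$. At height $k$, combine messages by the rule in (2) selected by $s_k$. The root message $f$ satisfies $\mathbb Ef=\mathbb Ef^2=M(t)$. Define
$$\mathcal I_k=\sum_{v\text{ at height }k}\mathbb E\operatorname{Var}(f\mid\text{leaves not below }v).$$
Thus $\mathcal I_m=M(t)(1-M(t))$.

*The derivative.* Let $f_y$ be the root message with leaf $y$ set to zero. The function $M$ is affine in the erasure probability of each leaf, so
$$tM'(t)=\sum_y(\mathbb Ef^2-\mathbb Ef_y^2).$$
With $u_{<s}=0$ and the other inputs uniform, $f$ and $f_y$ are the posterior means of $(-1)^{u_s}$ with and without output $y$. Orthogonality gives $\mathbb Ef^2-\mathbb Ef_y^2=\mathbb E(f-f_y)^2$. By symmetry, the law of $(-1)^{u_s}(f,f_y)$ does not depend on the codeword, so this identity also holds under the all-zero codeword. Since $f_y$ does not depend on leaf $y$, we obtain $tM'(t)\ge\mathcal I_0$.

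*Dependence on one node.* Fix the leaves not below a node. As a function of the message $\theta$ at that node,
$$f=a+c\,\frac{\theta}{1+x\theta}\qquad\text{for some }a,c\in\mathbb R,\ x\in(-1,1].\tag{17}$$
This holds at the root with $x=0$. Descending past a sibling message $\theta'$ preserves the form, by direct substitution. The new value of $x$ is $x\theta'$ at a minus node and $(x+\theta')/(1+x\theta')$ at a plus node.

*One level.* Fix the leaves not below a node at height $k$. Then $f=h(\theta_1,\theta_2)$ is a symmetric function of its two i.i.d. child messages. The orthogonal variance decomposition is
$$\operatorname{Var}h=2A+B,\qquad A=\operatorname{Var}\mathbb E[h\mid\theta_1],\quad B\ge0.$$
The node contributes $2A+B$ to $\mathcal I_k$, and its children contribute $2(A+B)$ to $\mathcal I_{k-1}$. Hence $\mathcal I_{k-1}\ge\mathcal I_k$.

Suppose now that $s_k=0$, and let $\theta_1'$ be an independent copy of $\theta_1$. By (17),
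$$D:=h(\theta_1,\theta_2)-h(\theta_1',\theta_2)=\frac{c(\theta_1-\theta_1')\theta_2}{(1+x\theta_1\theta_2)(1+x\theta_1'\theta_2)}.$$
The denominator is positive. For fixed $\theta_1,\theta_1'$, the variable $D$ thus has opposite signs on $\{\theta_2>0\}$ and $\{\theta_2<0\}$, and vanishes when $\theta_2=0$.

Put $p_0=\Pr(\theta_2\le0)$. Each of the two sign events has probability at most $1-p_0$. Cauchy–Schwarz therefore gives
$$(\mathbb E_{\theta_2}D)^2\le(1-p_0)\mathbb E_{\theta_2}D^2.$$
Averaging over $\theta_1,\theta_1'$ yields $A\le(1-p_0)(A+B)$, so $2A+B\le(2-p_0)(A+B)$. Consequently $\mathcal I_{k-1}\ge(1+p_0/2)\mathcal I_k$.

Finally, in terms of the child channel, $p_0\ge\frac12\mathbb E(1-|\theta_2|)\ge(1-M)/4\ge Z^2/4$. Multiplying over the levels proves the lemma. ∎

### 4.2 Separation

**Lemma 9.** *For some $m_0$, all strings of length $m_0$ are separated.*

*Proof.* The non-separated strings form a tree. By König's lemma, it suffices to show that every infinite binary sequence has a separated prefix. Fix such a sequence and a number $\tau\in(\rho,1)$. Put $z_k=Z(W_\tau^{s_1\cdots s_k})\in(0,1)$.

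*Case 1: $\inf_kz_k=0$.* Minus steps do not decrease $Z$. There are therefore prefixes $s$ ending in a one for which $z=Z(W_\tau^s)$ is arbitrarily small. For small enough $z$, Lemmas 6 and 7 give
$$Z(W^s)\le z^{1/\tau}<\frac{z}{10\log(4/z)}\le1-M(W_\tau^s)\le1-M(W_\rho^s).$$

*Case 2: $z_k\ge\delta>0$ for all $k$.* The sequence contains infinitely many zeros, since otherwise $z_k\to0$. For $t\le\tau$, every prefix channel of $W_t$ has $Z\ge\delta$, and hence $1-M\ge\delta^2$. For a prefix $s$ with $r$ zeros, Lemma 8 gives
$$tM'(t)/M(t)\ge\delta^2(1+\delta^2/8)^r\qquad(\rho\le t\le\tau).$$
Integrating shows that $M(\tau)>2M(\rho)$ once $r$ is large. Then
$$Z(W^s)\le Z(W_\tau^s)\le\sqrt{1-M(\tau)}\le1-M(\tau)/2<1-M(\rho).\qquad∎$$

### 4.3 Summing over descendants

Define
$$T_0(p,q)=(2p-p^2,\,q^2),\qquad T_1(p,q)=(p^2,\,2q-q^2).$$
Let $(p_s,q_s)$ be the result of applying these maps along $s$.

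**Lemma 10.** *If $p,q>0$ and $p+q<1$, then $\sum_{s\in\{0,1\}^k}\sqrt{p_sq_s}=O(2^{-ck})$ for some $c>0$.*

*Proof.* Choose $\alpha\in(1,3]$ with $p\le(1-q)^\alpha$ and $q\le(1-p)^\alpha$. Both maps preserve these inequalities. For the squared coordinate this is immediate. For the other, use $2z^\alpha-z^{2\alpha}\le(2z-z^2)^\alpha$, which follows from the convexity inequality $2\le z^\alpha+(2-z)^\alpha$.

Put $\chi=(1+\alpha)/2\in(1,2]$ and
$$\Psi=\frac{p}{(1-q)^\chi}\cdot\frac{q}{(1-p)^\chi}.$$
Along every trajectory,
$$pq\le\Psi\le(pq)^{1-\chi/\alpha}.\tag{18}$$

*Contraction for small $\Psi$.* Suppose $\Psi\le\epsilon^2$. By symmetry, assume $p/(1-q)^\chi\le\epsilon$, so also $p\le\epsilon$. Then
$$\frac{\Psi\circ T_1}{\Psi}=\frac{p(2-q)}{(1+p)^\chi(1-q)^\chi}\le2\epsilon,\qquad \frac{\Psi\circ T_0}{\Psi}=\frac{q(2-p)}{(1+q)^\chi(1-p)^\chi}\le\frac{2^{1-\chi}}{(1-\epsilon)^2}.$$
The second bound uses that $q/(1+q)^\chi$ increases on $[0,1]$. Fix $\epsilon$ so small that
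$$\Lambda:=\sqrt{2\epsilon}+2^{(1-\chi)/2}/(1-\epsilon)<1.$$
The region $\Psi\le\epsilon^2$ is then invariant, and within it
$$\sqrt{\Psi\circ T_0}+\sqrt{\Psi\circ T_1}\le\Lambda\sqrt\Psi.\tag{19}$$

*Entering this region.* Let $\Phi=pq/((1-p)(1-q))$, whose initial value is $\Phi_0<1$. The map $T_1$ multiplies $\Phi$ by
$$1-\frac{1-p-q}{(1+p)(1-q)}\le1-\frac{1-p-q}{2},$$
and the same upper bound holds for $T_0$.

While $\Psi>\epsilon^2$, (18) gives $pq\ge\epsilon'$ for a constant $\epsilon'>0$. During that time $\Phi\ge\epsilon'$, and
$$1-p-q=pq(1/\Phi-1)\ge\epsilon'(1/\Phi_0-1).$$
Thus $\Phi$ shrinks by a fixed factor at each step while remaining bounded below. Every trajectory therefore enters the region within a uniformly bounded number of steps. Iterating (19) and using $pq\le\Psi$ proves the lemma. ∎

For each string $s$ of length $m_0$, Lemma 9 lets us choose positive numbers $p\ge Z(W^s)$ and $q\ge M(W_\rho^s)$ with $p+q<1$. By (4), the pair $(p_{s'},q_{s'})$ bounds the corresponding parameters of each descendant $ss'$. Lemma 10 and (16) now prove (1). We may take $c\le1$.

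For the code in Theorem 3, (A) and (7) bound each of $P_e$ and $\mathrm{Leak}$ by
$$1/n+\sum_s\min\{Z(W^s),I(V^s)\}=O(n^{-c}).$$

### 4.4 The rate

Fix a BMS channel $Q$ and choose $s$ uniformly. Facts (A) and (C), together with $I\ge1-Z$, give
$$\Pr(Z(Q^s)\le1/n)=I(Q)+O(n^{-1/\mu_0}),$$
$$\Pr(1/n<Z(Q^s)\le1-\delta)=O_\delta(n^{-1/\mu_0})\tag{20}$$
for every fixed $\delta>0$.

Let $X_m$ denote either $Z(Q^s)$ or $M(Q^s)$. At each step, $X_m$ is squared with probability $1/2$, and otherwise moves into $[X_m,2X_m]$. For $\gamma>0$, the quantity $a_m=\mathbb E[X_m^\gamma;\,X_m<\delta]$ therefore satisfies
$$a_{m+1}\le\tfrac12(2^\gamma+\delta^\gamma)a_m+\Pr(\delta\le X_m<\sqrt\delta).$$
The last term is $O(n^{-1/\mu_0})$, by (4) and (20). Choose $\gamma$ and then $\delta$ small enough that $2\gamma\le1/\mu_0-1/\mu$ and $\frac12(2^\gamma+\delta^\gamma)<2^{-1/\mu_0}$. Then $a_m=O(n^{-1/\mu_0})$, and Markov's inequality gives
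$$\Pr(n^{-2}<X_m<\delta)=O(n^{-1/\mu}).$$

Since $M\ge\delta$ implies $Z\le\sqrt{1-\delta}$, (20) also gives $\Pr(M(Q^s)\ge\delta)\le I(Q)+O(n^{-1/\mu_0})$. Applying these estimates to $W$ and $V$, and using $I\le M$, we obtain
$$\Pr(Z(W^s)\le n^{-2})\ge I(W)-O(n^{-1/\mu}),$$
$$\Pr(I(V^s)>n^{-2})\le I(V)+O(n^{-1/\mu}).$$
Subtracting gives the rate bound and completes the proof of Theorem 3. Any smaller valid exponent in (C) can replace $4.714$. ∎

### 4.5 Scope and sharpness

**Degraded pairs.** Let $V$ be degraded from $W$, with $I(V)<I(W)$. Let $\pi(Q)=\Pr(\theta=1)$ be the probability of a noiseless output, so $\pi(V)\le\pi(W)$. We show that $W$ is strictly less noisy than $V$ unless $\pi(V)=\pi(W)>0$.

As a function of the input mean $x=\mathbb E(-1)^X$, the mutual information of $Q$ in nats has second derivative $-J_Q(x)$, where
$$J_Q(x)=\mathbb E\frac{\theta^2}{1-x^2\theta^2}=\sum_{k\ge1}x^{2k-2}\,\mathbb E\theta^{2k}.$$
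It suffices to find $\rho<1$ with $J_V\le\rho J_W$ on $[0,1)$. Indeed, $\rho I(X;Y_W)-I(X;Y_V)$ is then concave in the input law, and the claim follows from $I(T;Y)=I(X;Y)-I(X;Y\mid T)$.

By Jensen's inequality, degradation does not increase any even moment of $\theta$. It decreases $M$ strictly, since equality would force the two posteriors to coincide. Hence
$$J_W(x)-J_V(x)\ge M(W)-M(V)>0.$$
If $\pi(V)=0$, then $J_V$ is bounded, and the required $\rho$ exists. If $0<\pi(V)<\pi(W)$, then $J_V/J_W\to\pi(V)/\pi(W)<1$ as $x\to1$, and continuity gives $\rho$.

We do not claim (1) in the remaining case. Theorem 1 still applies to it.

**The decay in (1) cannot be superpolynomial in general.** Let $W,V$ be erasure channels with erasure probabilities $0<a<b<1$. Let $K=2^k$ be the least power of two with $b^K\le1/(2n)$, so $K=O(\log n)$. For $s=1^k0^{m-k}$,
$$I(V^s)=(1-b^K)^{n/K}\ge\tfrac12,\qquad Z(W^s)\ge a^K\ge n^{-O(1)}.$$
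Wherever this index is placed, either the sum in (A) or the last sum in (7) is at least $n^{-O(1)}$. The usual index-by-index bounds therefore cannot prove Theorem 1.
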